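# The number of shifts in Jin's theorem, and an extension of Di Nasso's embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B\subseteq\mathbb Z$ have upper Banach densities $\alpha\ge\beta>0$. Di Nasso embedded a set of Schnirelmann density at least $\alpha\beta$ into both $A$ and $B$, and deduced that $1/(\alpha\beta)$ shifts of $A-B$ cover a thick set. We extend his embedding theorem to every budget of shifts, with a density that is optimal up to an absolute constant. We show that $8/\sqrt{\alpha\beta}$ shifts always suffice, and that for $\alpha\le 1/2$ the optimal number has order $\alpha^{-1}(1+\log(\alpha/\beta))$. We also find its asymptotic value as $\alpha/\beta\to\infty$. In cyclic groups this improves Shkredov's bound $\alpha^{-1}\log(1/\beta)+1$.

## 1. Introduction

We write $\mathrm{BD}$ for upper Banach density and $\sigma(E)=\inf_{n\ge1}|E\cap[1,n]|/n$ for Schnirelmann density. A set of integers is *thick* if it contains arbitrarily long intervals. We write $X\lhd_d Y$ if $\mathrm{BD}\{t:t+H\subseteq Y\}>0$ for every finite $H\subseteq X$. Logarithms are natural unless a base is shown.

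### Known results

Call $E\subseteq\mathbb N$ a *common pattern* of $A$ and $B$ if both of the following hold.

* For every finite $H\subseteq E$ there is $\varepsilon>0$ such that, for arbitrarily long intervals $I$ and suitable integers $t_I$, at least $\varepsilon|I|$ elements $x\in I$ satisfy $x+H\subseteq(A-t_I)\cap B$.
* $E\lhd_d A$, $\ E\lhd_d B$, and $E-E\lhd_d A-B$.

The main theorem of [4] is the following.

**Theorem DN** (Di Nasso [4, Theorem III]). *If $\mathrm{BD}(A)=\alpha>0$ and $\mathrm{BD}(B)=\beta>0$, then $A$ and $B$ have a common pattern $E$ with $\sigma(E)\ge\alpha\beta$.*

Its principal application is a quantitative form of Jin's theorem [7]. Let $\kappa(\alpha,\beta)$ be the least $k$ with the following property: whenever $\mathrm{BD}(A)\ge\alpha$ and $\mathrm{BD}(B)\ge\beta$, there is $F\subseteq\mathbb Z$ with $|F|\le k$ such that $A-B+F$ is thick. This function is symmetric. Di Nasso deduced from Theorem DN that
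$$\kappa(\alpha,\beta)\le \frac1{\alpha\beta}.\tag{1}$$
He reproved (1) by elementary means in [5], and Di Nasso and Lupini [6] extended it to amenable groups. For the special difference set $A-A$, Ruzsa [9] had shown that $1/\alpha$ shifts suffice.

The strongest earlier bound I know of is stated for finite abelian groups. Let $\operatorname{cov}(D)$ be the least number of translates of $D$ that cover the group. Shkredov [10, Theorem 3] proved that sets of densities $\alpha,\beta$ satisfy
$$\operatorname{cov}(A+B)\le\frac1\alpha\log\frac1\beta+1.\tag{2}$$
A routine argument (Lemma 6 below) gives the same bound for $\kappa$. I therefore treat (2) as the bound to beat.

### New results

For integers $u,v$ and $\ell\ge1$, put
$$P_\ell=P_\ell(u,v)=\{iu+jv:0\le i,j<\ell\}.$$
For fixed $u,v$ we have $|P_\ell-P_m|\le(\ell+m-1)^2$.

**Theorem 1.** *Let $\mathrm{BD}(A)=\alpha>0$ and $\mathrm{BD}(B)=\beta>0$. Let $\ell\ge1$ and $\lambda=\min(1,\zeta(2)/\ell^2)$. There are coprime $u,v$ such that $A+P_\ell$ and $B+P_\ell$ have a common pattern $E$ with*
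$$\sigma(E)\ \ge\ \frac{\alpha}{\alpha+\lambda(1-\alpha)}\cdot\frac{\beta}{\beta+\lambda(1-\beta)}\ \ge\ \frac17\min(1,\ell^2\alpha)\min(1,\ell^2\beta).$$
*In particular $E-E\lhd_d A-B+F$, where $F=P_\ell-P_\ell$ has at most $(2\ell-1)^2$ elements.*

The case $\ell=1$ is Theorem DN. In general, a budget of $k$ shifts raises the density from $\alpha\beta$ to order $k^2\alpha\beta$, until one of the two factors saturates. Section 4 shows that this is optimal up to an absolute constant for all $\alpha,\beta,\ell$, and that $\alpha\beta$ cannot be improved when $\ell=1$.

**Theorem 2.** *Let $0<\beta\le\alpha<1$, and put $L=\log(\alpha/\beta)$ and $h=-\log(1-\alpha)$. Then:*

**(a)** $\displaystyle \lfloor1/\alpha\rfloor\le\kappa(\alpha,\beta)<\frac{8}{\sqrt{\alpha\beta}}$.

**(b)** $\displaystyle \kappa(\alpha,\beta)\le\frac{22}{\alpha}\Big\lceil\log_2\Big(1+\frac\alpha\beta\Big)\Big\rceil$.

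**(c)** *For an absolute constant $C$,*
$$\frac{L-C\log(L+2)}{h}\ \le\ \kappa(\alpha,\beta)\ \le\ \frac{L+C\log(L+2)}{h}+1 .$$

*Consequently, uniformly for $0<\beta\le\alpha\le\frac12$,*
$$\kappa(\alpha,\beta)\asymp\frac{1+\log(\alpha/\beta)}{\alpha},\qquad\text{and}\qquad \kappa(\alpha,\beta)\sim\frac{\log(\alpha/\beta)}{-\log(1-\alpha)}\quad\text{as }\alpha/\beta\to\infty.$$
*The same statements hold for the maximum of $\operatorname{cov}(A+B)$ over all finite cyclic groups and all subsets of densities at least $\alpha$ and $\beta$.*

For $\alpha=\beta$, the bounds (1) and (2) are $\alpha^{-2}$ and $\alpha^{-1}\log(1/\alpha)+1$, whereas Theorem 2 gives $8/\alpha$. So Ruzsa's bound for $A-A$ holds, up to a factor $8$, for two unrelated sets. Shkredov describes (2) as tight, and it does have the right order when $\alpha\le\frac12$ and $\beta\le\alpha^{1+c}$ for fixed $c>0$. Theorem 2 shows that in cyclic groups the correct logarithm throughout is that of $\alpha/\beta$.

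The last result shows that this gain is not available in general amenable groups. Here $d^*$ is upper Banach density with respect to left Følner sequences, and a set is thick if it contains a right translate of every finite set.

**Theorem 3.** *Let $0<\alpha,\beta<1$ and $k\ge1$.*

**(a)** *Suppose $(1-\alpha)^k<\beta$. If $G$ is a countable amenable group, $d^*(A)\ge\alpha$ and $d^*(B)\ge\beta$, then $FAB$ is thick for some $F$ with $|F|\le k$.*

**(b)** *If $(1-\alpha)^k>\beta$, this conclusion fails in $G=\bigoplus_nS_n$.*

Part (a) is the natural analogue of (2). Part (b) shows that it gives the exact optimal bound over countable amenable groups, except possibly when $\log\beta/\log(1-\alpha)$ is an integer.

I do not determine the best constant in Theorem 2(a). Also, [4] contains a variant of (1) in which the shifts must lie in a prescribed infinite set, and that variant is not addressed here.

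### Method

We enlarge both $A$ and $B$ by the same progression $P$. Each density grows by a factor of order $|P|$, while the cost $|P-P|$ is only of order $|P|$.

Modulo a prime, a random arithmetic progression would do this, by the pairwise independence familiar from two-point sampling [3]. In $\mathbb Z$, rational frequencies with small denominator obstruct that argument. The main new ingredient, Lemma 7, is that a random two-dimensional progression with coprime steps handles all nonzero frequencies at once.

## 2. Three standard lemmas

In this section $G$ is a countable amenable group. For $G=\mathbb Z$ we have $d^*=\mathrm{BD}$, and we apply Lemmas 5 and 6 to $A$ and $-B$. Lemma 4 is a form of Furstenberg's correspondence principle, and Lemma 5 is from [1]. Proofs are included for convenience.

**Lemma 4.** *For $A\subseteq G$ there are an ergodic measure-preserving action of $G$ on a probability space $(X,\rho)$ and a set $U\subseteq X$ such that $\rho(U)=d^*(A)$ and $d^*(FA)\ge\rho(FU)$ for all finite $F\subseteq G$. Moreover, for each finite $\Phi\subseteq G$ there is $y\in G$ with $|A\cap\Phi y|\ge d^*(A)|\Phi|$.*

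*Proof.* Let $G$ act on its subsets by $g\cdot S=Sg^{-1}$, and let $X\subseteq\{0,1\}^G$ be the orbit closure of $A$. For clopen $W\subseteq X$ put $R(W)=\{g:g\cdot A\in W\}$.

Let $\rho$ be an invariant probability measure. The locally constant function $x\mapsto\sum_{g\in\Phi}1_W(g\cdot x)$ has integral $\rho(W)|\Phi|$, so it is at least this large at some point $y\cdot A$. Thus
$$|R(W)\cap\Phi y|\ge\rho(W)|\Phi|.$$
Right translates of left Følner sets are again left Følner sets, so $d^*(R(W))\ge\rho(W)$.

Conversely, limit points of $|\Phi_n|^{-1}\sum_{g\in\Phi_n}\delta_{g\cdot A}$ along a left Følner sequence are invariant. Hence $d^*(R(W))=\max_\rho\rho(W)$.

Take $U=\{S\in X:1_G\in S\}$, so that $R(FU)=FA$. The maximum of $\rho(U)$ is attained at an extreme invariant measure, and such a measure is ergodic. ∎

**Lemma 5.** *If $d^*(A)+d^*(B)>1$, then $AB$ is thick.*

*Proof.* Let $H$ be finite. Choose a Følner set $\Phi$ with $|A\cap s\Phi|>(1-d^*(B))|\Phi|$ for all $s\in H$. By Lemma 4, choose $y$ with $|B\cap\Phi^{-1}y|\ge d^*(B)|\Phi|$. For each $s\in H$, some $g\in\Phi$ then satisfies both $sg\in A$ and $g^{-1}y\in B$. Hence $Hy\subseteq AB$. ∎

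**Lemma 6.** *If $(1-d^*(A))^k<d^*(B)$, then $FAB$ is thick for some $F$ with $|F|\le k$.*

*Proof.* Take $(X,\rho,U)$ from Lemma 4. For measurable $Z$, the mean ergodic theorem shows that the Følner averages of $\rho(Z\setminus gU)$ tend to $\rho(Z)(1-d^*(A))$. We can therefore choose $g_1,\dots,g_k$ successively so that $\rho(X\setminus\bigcup_i g_iU)<d^*(B)$. For $F=\{g_1,\dots,g_k\}$ this gives $d^*(FA)+d^*(B)>1$, and Lemma 5 applies. ∎

## 3. Progressions with coprime steps

For $\theta\in\mathbb T=\mathbb R/\mathbb Z$ let
$$K_\ell(\theta)=\Big|\frac1\ell\sum_{j=0}^{\ell-1}e^{2\pi ij\theta}\Big|^2\in[0,1].$$
Let $\mathbb E_M$ denote the average over coprime pairs $(u,v)\in[1,M]^2$. There are $(1+o(1))M^2/\zeta(2)$ such pairs.

**Lemma 7.** *For every $\ell\ge1$ and $\theta\in\mathbb T\setminus\{0\}$, the limit*
$$c_\ell(\theta)=\ell^2\lim_{M\to\infty}\mathbb E_M\,K_\ell(u\theta)K_\ell(v\theta)$$
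*exists, and $c_\ell(\theta)<\zeta(2)$. Moreover:*

1. *if $\theta$ is irrational, then $c_\ell(\theta)=1$;*
2. *if $\theta$ has order $q\le\ell$, then $c_\ell(\theta)\le15/16$;*
3. *if $\theta$ has finite order $q>\ell$, then $c_\ell(\theta)\le1+4\ell/q$.*

*Proof.* Put $s(m)=\sum_{a\bmod m}K_\ell(a/m)$. Let $\mathcal M(\varphi)$ be the mean value of the sequence $u\mapsto K_\ell(u\varphi)$. It equals $1/\ell$ if $\varphi$ is irrational, and $s(m)/m$ if $\varphi$ has order $m$.

By Möbius inversion,
$$\frac1{M^2}\sum_{\substack{u,v\le M\\ \gcd(u,v)=1}}K_\ell(u\theta)K_\ell(v\theta)=\sum_{d\ge1}\mu(d)\Big(\frac1M\sum_{u\le M/d}K_\ell(ud\theta)\Big)^2 .$$
The $d$-th term is at most $d^{-2}$ in absolute value. Dominated convergence gives
$$c_\ell(\theta)=\zeta(2)\,\ell^2\sum_{d\ge1}\frac{\mu(d)}{d^2}\,\mathcal M(d\theta)^2 .$$
This proves assertion 1.

Now let $\theta$ have order $q\ge2$, and put
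$$\omega=\sum_{d\mid q}\frac{\mu(d)}{d^2}=\prod_{p\mid q}(1-p^{-2})>\frac1{\zeta(2)}.$$
Write each squarefree $d$ as $d_1d_2$ with $d_1\mid q$ and $\gcd(d_2,q)=1$. Then $d\theta$ has order $q/d_1$, and the sum of $\mu(d_2)/d_2^2$ is $1/(\zeta(2)\omega)$. Therefore
$$c_\ell(\theta)=\frac{\ell^2}{\omega q^2}\,\Sigma,\qquad \Sigma=\sum_{d\mid q}\mu(d)\,s(q/d)^2=\sum_{\substack{a,b\bmod q\\ \gcd(a,b,q)=1}}K_\ell(a/q)K_\ell(b/q).\tag{3}$$
The last equality is another Möbius inversion. The final sum omits $(a,b)=(0,0)$, and $K_\ell\ge0$, so
$$\Sigma\le s(q)^2-1.\tag{4}$$

We now compute $s(m)$. Let $r\in[0,m)$ be the remainder of $\ell$ modulo $m$. By orthogonality,
$$s(m)=\frac m{\ell^2}\,\#\{0\le i,j<\ell:\ i\equiv j \bmod m\}=1+\frac{r(m-r)}{\ell^2}.$$
If $m>\ell$, this equals $m/\ell$. If $m\le\ell$, then
$$0\le s(m)^2-1\le\Big(1+\frac{m^2}{4\ell^2}\Big)^2-1\le\frac9{16}\cdot\frac{m^2}{\ell^2}.\tag{5}$$
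In both cases we can write
$$s(m)^2-1=\frac{m^2}{\ell^2}-D(m),\qquad 0\le D(m)\le\min\Big(1,\frac{m^2}{\ell^2}\Big).\tag{6}$$

By (3), (4) and (6), $c_\ell(\theta)\le1/\omega<\zeta(2)$. If $q\le\ell$, using (5) instead gives $c_\ell(\theta)\le9\zeta(2)/16<15/16$. This is assertion 2.

Finally put $x=q/\ell$. Substitute (6) into (3) and use $\sum_{d\mid q}\mu(d)=0$ to get
$$c_\ell(\theta)=1-\frac1{\omega x^2}\sum_{d\mid q}\mu(d)D(q/d)\le1+\frac{\zeta(2)}{x^2}\int_0^\infty\min\Big(1,\frac{x^2}{t^2}\Big)dt=1+\frac{2\zeta(2)}x .$$
This proves assertion 3. ∎

Averaging over scales removes the factor $\zeta(2)$. This is needed only for Theorem 2(c). Put $\eta=1/130$ and $w_j=\eta(1-\eta)^j$ for $j\ge0$, so that $\sum_jw_j=1$.

**Lemma 8.** *For every integer $n\ge1$ and every $\theta\ne0$, we have $\sum_{j\ge0}w_j\,c_{2^jn}(\theta)\le1$.*

*Proof.* This is clear for irrational $\theta$. Suppose $\theta$ has order $q$, and let $t\ge0$ be least with $2^tn\ge q$. Lemma 7 gives $c_{2^jn}(\theta)\le1-\frac1{16}$ for $j\ge t$, and $c_{2^jn}(\theta)\le1+8\cdot2^{j-t}$ for $j<t$. Hence
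$$\sum_jw_jc_{2^jn}(\theta)-1\le(1-\eta)^t\Big(-\frac1{16}+8\eta\sum_{i\ge1}(2-2\eta)^{-i}\Big)=(1-\eta)^t\Big(-\frac1{16}+\frac{8\eta}{1-2\eta}\Big)=0 .$$
∎

For $S\subseteq\mathbb Z$ of positive upper Banach density, put
$$\tau(S)=\frac{1}{\mathrm{BD}(S)}-1 .$$
For a number $\alpha\in(0,1]$, put $\tau_\alpha=1/\alpha-1$.

**Proposition 9.** *Let $0<\alpha<1$ and $\mathrm{BD}(A)\ge\alpha$. For every $\ell\ge1$,*
$$\limsup_{M\to\infty}\mathbb E_M\,\tau(A+P_\ell)<\frac{\zeta(2)}{\ell^2}\,\tau_\alpha.\tag{7}$$
*For all integers $n,J\ge1$, with $\ell_j=2^jn$,*
$$\limsup_{M\to\infty}\mathbb E_M\sum_{0\le j<J}w_j\,\ell_j^2\,\tau(A+P_{\ell_j})\le\tau_\alpha.\tag{8}$$

*Proof.* Take an ergodic system $(X,\rho,T)$ and a set $U$ from Lemma 4, and let $a=\rho(U)=\mathrm{BD}(A)$. The function $f=a^{-1}1_U-1$ has mean zero, and $\|f\|_2^2=\tau(A)\le\tau_\alpha$. Let $\nu$ be its spectral measure on $\mathbb T$. Then $\nu(\mathbb T)\le\tau_\alpha$, and $\nu(\{0\})=0$ by ergodicity.

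Consider
$$g=\frac1{a\ell^2}\sum_{0\le i,j<\ell}1_{T^{iu+jv}U}.$$
It has integral $1$, and
$$\|g\|_2^2=1+\int K_\ell(u\theta)K_\ell(v\theta)\,d\nu(\theta).$$
By Lemma 4, the set where $g\neq0$ has measure at most $\mathrm{BD}(A+P_\ell)$. Cauchy–Schwarz gives $1\le\mathrm{BD}(A+P_\ell)\,\|g\|_2^2$, that is,
$$\tau(A+P_\ell)\le\int K_\ell(u\theta)K_\ell(v\theta)\,d\nu(\theta).$$
By bounded convergence,
$$\limsup_{M\to\infty}\mathbb E_M\,\tau(A+P_\ell)\le\ell^{-2}\int c_\ell\,d\nu.$$
Now (7) follows from Lemma 7 and (8) from Lemma 8. The inequality (7) is strict because $c_\ell<\zeta(2)$ pointwise and $\tau_\alpha>0$. ∎

## 4. Proof and optimality of Theorem 1

For $\ell=1$ the first inequality is Theorem DN. Let $\ell\ge2$, so that $\lambda=\zeta(2)/\ell^2$. By (7), for large $M$,
$$\mathbb E_M\,\tau(A+P_\ell)\le\lambda\tau_\alpha,\qquad \mathbb E_M\,\tau(B+P_\ell)\le\lambda\tau_\beta.$$
For a set of density $1$, the corresponding inequality is trivial.

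By concavity of the logarithm, the average of
$$\log(1+\tau(A+P_\ell))+\log(1+\tau(B+P_\ell))$$
is at most $\log(1+\lambda\tau_\alpha)+\log(1+\lambda\tau_\beta)$. So some coprime pair $(u,v)$ satisfies
$$\mathrm{BD}(A+P_\ell)\,\mathrm{BD}(B+P_\ell)\ge\frac1{(1+\lambda\tau_\alpha)(1+\lambda\tau_\beta)}.$$
Applying Theorem DN to $A+P_\ell$ and $B+P_\ell$ gives the first inequality. The second follows, for all $\ell\geq1$, from
$$\frac{\alpha}{\alpha+\lambda(1-\alpha)}\ge\frac{\ell^2\alpha}{\ell^2\alpha+\zeta(2)}\ge\frac{\min(1,\ell^2\alpha)}{1+\zeta(2)},\qquad (1+\zeta(2))^2<7.$$
∎

**Optimality.** Let $1,\theta_1,\theta_2$ be linearly independent over $\mathbb Q$, and take
$$A=\{n:n\theta_1\in[0,\alpha]\bmod1\},\qquad B=\{n:n\theta_2\in[0,\beta]\bmod1\}.$$
Let $P,Q$ be any nonempty finite sets with $|P-Q|\le k$, so that $|P|,|Q|\le k$. Suppose $E$ is a common pattern of $A+P$ and $B+Q$.

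The set $I_1=[0,\alpha]+P\theta_1\subseteq\mathbb T$ is a finite union of closed arcs, of measure at most $\min(1,k\alpha)$. The sets $I_1-n\theta_1$, for $n\in E$, have the finite intersection property. By compactness, $E\theta_1$ lies in a translate of $I_1$. The same argument applies to $\theta_2$. Equidistribution of $(n\theta_1,n\theta_2)$ now gives
$$\sigma(E)\le\min(1,k\alpha)\min(1,k\beta).$$
With $k=(2\ell-1)^2$, this matches Theorem 1 up to an absolute constant, and exactly when $\ell=1$.

## 5. The upper bounds in Theorem 2

Let $\mathrm{BD}(A)\ge\alpha$ and $\mathrm{BD}(B)\ge\beta$. By (7), for each $\ell$ there is a pair $(u,v)$ with
$$\frac{\tau(A+P_\ell)}{\tau_\alpha}+\frac{\tau(B+P_\ell)}{\tau_\beta}<\frac{2\zeta(2)}{\ell^2}.\tag{9}$$

**Part (a).** Put $t=\sqrt{\tau_\alpha\tau_\beta}$ and $\ell=\lceil\sqrt{\zeta(2)t}\,\rceil$. By (9) and the AM–GM inequality,
$$\tau(A+P_\ell)\,\tau(B+P_\ell)<1.$$
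This is equivalent to $\mathrm{BD}(A+P_\ell)+\mathrm{BD}(B+P_\ell)>1$. By Lemma 5, $A-B+(P_\ell-P_\ell)$ is thick. Moreover,
$$|P_\ell-P_\ell|\le\big(2\sqrt{\zeta(2)t}+1\big)^2\le(4\zeta(2)+1)(t+1)\le\frac{4\zeta(2)+1}{\sqrt{\alpha\beta}}<\frac8{\sqrt{\alpha\beta}}.$$
The second step is Cauchy–Schwarz. The third uses $\sqrt{(1-\alpha)(1-\beta)}+\sqrt{\alpha\beta}\le1$.

**Part (b).** Take $\ell=\lceil\sqrt{2\zeta(2)/\alpha}\,\rceil$. Then (9) gives $\tau(A+P_\ell)<1$ and $\tau(B+P_\ell)<\alpha/\beta$. Equivalently,
$$\mathrm{BD}(A+P_\ell)>\frac12,\qquad\mathrm{BD}(B+P_\ell)>\frac1{1+\alpha/\beta}.$$
By Lemma 6, there is $F_0$ with $|F_0|\le\lceil\log_2(1+\alpha/\beta)\rceil$ such that $A-B+(P_\ell-P_\ell)+F_0$ is thick. Finally,
$$|P_\ell-P_\ell|\le\frac{\big(2\sqrt{2\zeta(2)}+1\big)^2}{\alpha}<\frac{22}\alpha.$$

**Part (c).** To get the leading constant $1$, we enlarge $B$ by a shorter progression than $A$, with the same steps. Put
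$$\varepsilon=\frac1{L+2}\le\frac12,\qquad J=\lceil130\log(1/\varepsilon)\rceil,\qquad\gamma=\varepsilon\,4^{-J}.$$
Then $\sum_{j<J}w_j\ge1-\varepsilon$ and $\log(1/\gamma)=O(\log(L+2))$.

If $\alpha>\gamma$, Lemma 6 already gives
$$\kappa(\alpha,\beta)\le\frac{\log(1/\beta)}h+1\le\frac{L+\log(1/\gamma)}h+1,$$
as required.

Suppose now that $\alpha\le\gamma$. Let $n=\lfloor\sqrt{\gamma/\alpha}\rfloor\ge1$, $\ \ell_j=2^jn$ and $m_j=\lceil\varepsilon\ell_j\rceil$. Then
$$\gamma/4\le\alpha\ell_j^2\le\varepsilon\qquad(0\le j<J).\tag{10}$$
Choose $j\in[0,J)$ with probability proportional to $w_j$. Independently, choose a uniformly random coprime pair $(u,v)\in[1,M]^2$. Put
$$Y_1=\alpha\ell_j^2\,\tau(A+P_{\ell_j}),\qquad Y_2=\beta m_j^2\,\tau(B+P_{m_j}).$$
For large $M$, (8) gives $\mathbb EY_1\le1/(1-\varepsilon)\le1+2\varepsilon$, since $\alpha\tau_\alpha<1$. Also (7) gives $\mathbb EY_2\le2$.

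Fix an outcome with $Y_1+\varepsilon Y_2\le1+4\varepsilon$. Then $Y_1\le1+4\varepsilon$ and $Y_2\le3/\varepsilon$. Write $\ell=\ell_j$, $\ m=m_j$, $\ a=\mathrm{BD}(A+P_\ell)$ and $b=\mathrm{BD}(B+P_m)$. By (10),
$$\frac1a\le1+\frac{1+4\varepsilon}{\alpha\ell^2}\le\frac{1+5\varepsilon}{\alpha\ell^2},\qquad \frac1b\le1+\frac3{\varepsilon^3\beta\ell^2}\le\frac{13\,e^L}{\varepsilon^3\gamma}.$$
In particular $\log(1/b)\le L+O(\log(L+2))$.

Since $1-a\le e^{-a}$, Lemma 6 gives $F_0$ with $|F_0|\le1+a^{-1}\log(1/b)$ such that $A-B+F$ is thick, where $F=F_0+P_\ell-P_m$. As $\ell+m-1\le(1+\varepsilon)\ell$,
$$|F|\le(1+\varepsilon)^2\ell^2\Big(1+\frac{\log(1/b)}a\Big)\le\frac{(1+\varepsilon)^2}{\alpha}\Big(\varepsilon+(1+5\varepsilon)\log\frac1b\Big).$$
Finally, $\alpha\le\varepsilon$ gives $h\le\alpha/(1-\alpha)\le(1+2\varepsilon)\alpha$. Since $\varepsilon L\le1$, we conclude that $h|F|\le L+O(\log(L+2))$.

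**Cyclic groups.** For $A,B\subseteq\mathbb Z/N\mathbb Z$, apply these bounds to the preimages of $A$ and $-B$ in $\mathbb Z$. A periodic thick set is all of $\mathbb Z$, so $\operatorname{cov}(A+B)\le\kappa(\alpha,\beta)$. ∎

## 6. The lower bounds in Theorem 2

All examples in this section are periodic, so they also apply to cyclic groups.

Taking $A=B=\lfloor1/\alpha\rfloor\mathbb Z$ gives the lower bound in (a).

For (c) we use the fact that random sets cover inefficiently, an idea found in Newman [8] and Bollobás–Janson–Riordan [2]. We prove the version we need.

**Lemma 10.** *Let $0<\delta<1$, and let $N\ge3$ and $k\ge0$ be integers with $N\delta^k\ge6k^3\log N$. Then some $U\subseteq\mathbb Z/N\mathbb Z$ satisfies $|U|\ge(1-\delta)N$ and $\operatorname{cov}(U)>k$.*

*Proof.* The case $k=0$ is trivial, so let $k\ge1$. The hypothesis gives $k<N$. Form a random set $Z$ by including each residue independently with probability $\delta'=\delta k/(k+1)$. Then $(\delta')^k\ge\delta^k/e$. By Markov's inequality, $|Z|\le\delta N$ with probability at least $1/(k+1)$.

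Fix $F$ with $|F|=k$. Each set $x-F$ meets $x'-F$ for at most $k^2$ values of $x'$. So we can select at least $N/k^2$ pairwise disjoint sets $x-F$. The probability that none of them lies in $Z$ is at most
$$\exp\Big(-\frac{N\delta^k}{ek^2}\Big)<N^{-2k}.$$
The probability that this happens for some $F$ is less than $N^{-k}\le1/(k+1)$.

Hence there is $Z$ with $|Z|\le\delta N$ that contains a set $x-F$ for every $F$ of size $k$. Let $U$ be the complement of $Z$. If $x-F\subseteq Z$, then $x\notin U+F$. ∎

By enlarging $C$, we may assume $L\ge192$. Put
$$d=\max\Big(1,\Big\lfloor\frac1{\alpha L}\Big\rfloor\Big),\qquad p=d\alpha,\qquad\delta=1-p,\qquad h'=\log\frac1\delta,\qquad N=\Big\lfloor\frac1{d\beta}\Big\rfloor=\Big\lfloor\frac{e^L}p\Big\rfloor.$$
If $\alpha>1/L$, then $d=1$ and $h'=h$. Otherwise $1/(2L)\le p\le1/L$, and $h'\le p/(1-p)\le(1+2/L)\,d\alpha$. In both cases
$$\frac1{2L}\le h'\le\Big(1+\frac2L\Big)dh,\qquad \frac{e^L}2\le N\le2Le^L.$$

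Let $k=\lfloor(L-8\log L)/h'\rfloor$, so that $0\le k\le2L^2$. Then
$$N\delta^k\ge\frac{L^8}2\ge96L^7\ge6k^3\log N.$$
Take $U$ from Lemma 10, and set
$$A=\{dx:\ x\bmod N\in U\},\qquad B=dN\mathbb Z.$$
Then $\mathrm{BD}(A)\ge\alpha$, $\ \mathrm{BD}(B)\ge\beta$ and $A-B=A$.

If $A+F$ is thick, then it equals $\mathbb Z$ by periodicity. Each residue class modulo $d$ must then contain at least $k+1$ elements of $F$. Therefore
$$\kappa(\alpha,\beta)\ge d(k+1)\ge\frac{L-8\log L}{(1+2/L)\,h}\ge\frac{L-8\log L-2}h .$$
This proves (c).

For $\alpha\le\frac12$ we have $\alpha\le h\le2\alpha$. The two consequences stated in Theorem 2 now follow from (a), (b) and (c). ∎

## 7. Proof of Theorem 3

Part (a) follows from Lemma 6.

For (b), let $n$ be large and fix $V\subseteq\{1,\dots,n\}$ with $|V|=\lceil\alpha n\rceil$. In the symmetric group $S_n$ put
$$A=\{a:a^{-1}(1)\in V\},\qquad B=\{b:b(i)\notin V\text{ for }1\le i\le k\}.$$
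The density of $A$ is $|V|/n\ge\alpha$. The density of $B$ is $\binom{n-|V|}k\big/\binom nk$. This tends to $(1-\alpha)^k$, so it exceeds $\beta$ for large $n$.

Let $F\subseteq S_n$ with $|F|\le k$. Choose $g\in S_n$ with $g^{-1}f(1)\in\{1,\dots,k\}$ for all $f\in F$. If $g=fab$ with $f\in F$, $a\in A$ and $b\in B$, then
$$b\big(g^{-1}f(1)\big)=a^{-1}(1).$$
The left side lies outside $V$ and the right side lies in $V$, a contradiction. Hence $FAB\ne S_n$.

Now pull $A$ and $B$ back along the projection $G\to S_n$. Their densities are unchanged. A thick subset of $G$ contains a right translate of a transversal of the kernel, so it projects onto $S_n$. Therefore no set $FAB$ with $|F|\le k$ is thick. ∎
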